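\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title[Resurgence formulas for the incomplete gamma function]{A short proof of the resurgence formulas for\\ the incomplete gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the two resurgence formulas of G. Nemes for the incomplete gamma function (Nemes, Anal. Appl. \textbf{14} (2016) 631--677), in their full ranges of validity. A single residue and an interchange of two positive integrals express $\Gamma(a,\lambda a)$, for every $\lambda\geq1$, through a Stieltjes transform. The formula for $\lambda>1$ is the geometric expansion of this transform. The formula for $\lambda=1$ follows from the same transform by Euler's reflection formula and a rotation through a right angle. No saddle points or paths of steepest descent are used.
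\end{abstract}
\maketitle

\section{Introduction and main results}

The incomplete gamma function $\Gamma(a,z)=\int_z^{+\infty}s^{a-1}e^{-s}\,ds$ has the classical asymptotic expansions
\begin{equation}\label{series}
\Gamma(a,z)\sim z^ae^{-z}\sum_{n=0}^\infty\frac{(-a)^nb_n(\lambda)}{(z-a)^{2n+1}}
\quad\text{and}\quad
\Gamma(z,z)\sim\sqrt{\frac{\pi}{2}}\,z^{z-\frac12}e^{-z}\sum_{n=0}^\infty\frac{a_n}{z^{\frac n2}}
\end{equation}
for large $z$, where $z=\lambda a$ with a fixed $\lambda>1$ in the first of them \cite[\S8.11]{NIST}. Dingle \cite{Dingle} studied their late terms and remainders by formal methods. Nemes \cite{Nemes} found exact integrals for the remainders, and went on to obtain error bounds, asymptotics for the late coefficients and exponentially improved expansions. His integrals are called resurgence formulas because they contain a close relative of the function being expanded, namely the scaled gamma function
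\[
\Gamma^\ast(z)=\frac{\Gamma(z)}{\sqrt{2\pi}\,z^{z-\frac12}e^{-z}},\qquad|\arg z|<\pi.
\]

The proof in \cite{Nemes} uses the theory of Berry and Howls \cite{Berry,Howls}; see \cite{Bennett} for a later general account. One follows a path of steepest descent as $\arg a$ varies, decides which of infinitely many saddle points it meets, and determines the domain that it sweeps out. A double integral for the remainder is then deformed onto the steepest paths through those saddles. This global analysis is carried out twice, because the geometry for $\lambda=1$ differs from that for $\lambda>1$. We know of no earlier proof by a different method.

Our purpose is to prove both formulas without that analysis. We deduce them from the single identity
\begin{equation}\label{stieltjes}
\frac{\Gamma(a,\lambda a)}{(\lambda a)^ae^{-\lambda a}}=\int_0^{+\infty}\frac{(\lambda t)^te^{-\lambda t}}{\Gamma(t+1)}\frac{dt}{a+t},\qquad a>0,\quad\lambda\geq1,
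\end{equation}
which we verify directly. The asymptotic variable stays positive until a final analytic continuation, and the only geometric fact required is that $|\log w-\log w'|\leq|w-w'|$ when $\Re w,\Re w'\geq1$.

The two theorems below are Theorems 1.1 and 1.2 of \cite{Nemes}; the applications made of them there are not revisited. All powers, as well as $\Gamma(a,\lambda a)$, are continued analytically from the positive real axis, and an empty sum equals zero. The first theorem concerns the first series in \eqref{series}.

\begin{theorem}[Nemes]\label{thm1}
Suppose that $\lambda>1$, $|\arg a|<\pi$ and $z=\lambda a$. For every integer $N\geq0$,
\begin{equation}\label{exp1}
\Gamma(a,z)=z^ae^{-z}\left(\sum_{n=0}^{N-1}\frac{(-a)^nb_n(\lambda)}{(z-a)^{2n+1}}+R_N(a,\lambda)\right),
\end{equation}
where
\begin{equation}\label{bn}
\begin{split}
b_n(\lambda)&=(-1)^n(\lambda-1)^n\left[\frac{d^n}{du^n}\left(\frac{(\lambda-1)u}{\lambda e^u-u-\lambda}\right)^{n+1}\right]_{u=0}\\
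&=\frac{(\lambda-1)^{2n+1}}{\sqrt{2\pi}}\int_0^{+\infty}\frac{t^{n-\frac12}e^{-t(\lambda-\log\lambda-1)}}{\Gamma^\ast(t)}\,dt
\end{split}
\end{equation}
and
\begin{equation}\label{rem1}
R_N(a,\lambda)=\frac{(-a)^N}{(z-a)^{2N+1}}\frac{(\lambda-1)^{2N+1}}{\sqrt{2\pi}}\int_0^{+\infty}\frac{t^{N-\frac12}e^{-t(\lambda-\log\lambda-1)}}{1+t/a}\frac{dt}{\Gamma^\ast(t)}.
\end{equation}
\end{theorem}

The second theorem is its counterpart for $\lambda=1$.

\begin{theorem}[Nemes]\label{thm2}
Suppose that $|\arg z|<\frac{3\pi}{2}$. For every integer $N\geq2$,
\begin{equation}\label{exp2}
\Gamma(z,z)=\sqrt{\frac{\pi}{2}}\,z^{z-\frac12}e^{-z}\left(\sum_{n=0}^{N-1}\frac{a_n}{z^{\frac n2}}+R_N(z)\right),
\end{equation}
where
\begin{equation}\label{an1}
a_n=\frac{1}{2^{\frac n2}\Gamma\left(\frac n2+1\right)}\left[\frac{d^n}{du^n}\left(\frac12\frac{u^2}{e^u-u-1}\right)^{\frac{n+1}{2}}\right]_{u=0}
\end{equation}
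and
\begin{equation}\label{rem2}
R_N(z)=\frac{e^{-\frac34N\pi i}}{2\pi iz^{\frac N2}}\int_0^{+\infty}\frac{t^{\frac N2-1}e^{-2\pi t}\,\Gamma^\ast(it)}{1-e^{-\frac{3\pi i}{4}}(t/z)^{\frac12}}\,dt
-\frac{e^{\frac34N\pi i}}{2\pi iz^{\frac N2}}\int_0^{+\infty}\frac{t^{\frac N2-1}e^{-2\pi t}\,\Gamma^\ast(-it)}{1-e^{\frac{3\pi i}{4}}(t/z)^{\frac12}}\,dt.
\end{equation}
For $n\geq2$, the coefficients also satisfy
\begin{equation}\label{an2}
a_n=\frac{e^{-\frac34n\pi i}}{2\pi i}\int_0^{+\infty}t^{\frac n2-1}e^{-2\pi t}\,\Gamma^\ast(it)\,dt
-\frac{e^{\frac34n\pi i}}{2\pi i}\int_0^{+\infty}t^{\frac n2-1}e^{-2\pi t}\,\Gamma^\ast(-it)\,dt.
\end{equation}
\end{theorem}

For Theorem \ref{thm1} we need only Hankel's formula \cite[5.9.2]{NIST},
\begin{equation}\label{hankel}
\frac{1}{\Gamma(t+1)}=\frac{1}{2\pi i}\int_{-\infty}^{(0+)}e^ss^{-t-1}\,ds.
\end{equation}
For Theorem \ref{thm2} we add the reflection formula and Stirling's formula \cite[5.4.3 and 5.11.3]{NIST} in the forms
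\begin{equation}\label{classical}
\Gamma(it)\Gamma(-it)=\frac{\pi}{t\sinh(\pi t)}\quad(t>0),\qquad
\Gamma^\ast(s)=1+\mathcal O\left(|s|^{-1}\right)\quad(s\to\infty,\ \Re s\geq0).
\end{equation}
The expression \eqref{an1} comes, as usual, from Watson's lemma.

Several ingredients have appeared before. Hankel's formula and the residue form of $b_n(\lambda)$ both occur in \cite{Nemes}. There the equality in \eqref{bn} is a consequence of the remainder formula, whereas we prove it first and derive everything else from its case $n=0$. That case is also known in probability: it is the derivative of the L\'evy--Khintchine formula for the Kendall--Ressel distribution, which Burridge, Kuznetsov, Kwa\'snicki and Kyprianou \cite[\S3.2]{Burridge} obtain from Kendall's identity. Sauzin \cite[Theorem 2]{Sauzin}, following Kontsevich, computes Laplace transforms involving $\Gamma^\ast$ by inserting Euler's integral, and we treat $1/\Gamma^\ast$ in the same way with Hankel's. Our parabolic contour is familiar from numerical Laplace inversion \cite{Weideman}, and it is classical that an iterated Laplace transform is a Stieltjes transform \cite[Chapter VIII]{Widder}. Finally, the weights $e^{-2\pi t}\Gamma^\ast(\pm it)$ go back to Boyd's resurgence formula for $\Gamma^\ast$ \cite{Boyd}, and the link between the reflection formula and the Stokes phenomenon of $\Gamma^\ast$ is well known (see, e.g., \cite{Sauzin}). No result of these works is assumed below.

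The proofs occupy Section \ref{section2}. We establish \eqref{stieltjes} first, and then deduce Theorem \ref{thm1} in Subsection \ref{case1} and Theorem \ref{thm2} in Subsection \ref{case2}.

\section{Proofs of the resurgence formulas}\label{section2}

Write
\[
\phi(x)=x-\log x-1,\qquad k(t)=\frac{t^te^{-t}}{\Gamma(t+1)}=\frac{1}{\sqrt{2\pi t}\,\Gamma^\ast(t)}.
\]
The function $\phi$ increases from $0$ to $+\infty$ on $[1,+\infty)$, and $k(t)>0$ for $t>0$.

\begin{lemma}\label{lemma1}
For $\lambda>1$ and every integer $n\geq0$,
\begin{equation}\label{moments}
\int_0^{+\infty}t^nk(t)e^{-t\phi(\lambda)}\,dt=(-1)^n\left[\frac{d^n}{du^n}\left(\frac{u}{\lambda e^u-u-\lambda}\right)^{n+1}\right]_{u=0}.
\end{equation}
In particular, the integral equals $1/(\lambda-1)$ when $n=0$.
\end{lemma}

\begin{proof}
Put $\mu=\sqrt\lambda$ and
\[
g(w)=\phi(w^2)-\phi(\lambda)=w^2-\mu^2-2(\log w-\log\mu),\qquad\Re w>0.
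\]
Taking the parabola $s=tw^2$, $\Re w=1$, as the loop in \eqref{hankel}, we get
\[
k(t)e^{-t\phi(\lambda)}=\frac{1}{\pi i}\int_{1-i\infty}^{1+i\infty}e^{tg(w)}\frac{dw}{w},\qquad t>0.
\]
Multiply by $t^n$ and integrate over $t$. Since $\Re g(1+iy)\leq-y^2-\phi(\lambda)$ and $\phi(\lambda)>0$, the double integral converges absolutely. Hence the left-hand side of \eqref{moments} equals
\begin{equation}\label{line}
\frac{(-1)^{n+1}n!}{\pi i}\int_{1-i\infty}^{1+i\infty}\frac{dw}{w\,g(w)^{n+1}}.
\end{equation}
In the half-plane $\Re w\geq1$, the derivative of $\log w$ has modulus at most $1$, so that
\[
|g(w)|\geq|w-\mu|\left(|w+\mu|-2\right),\qquad\text{where }|w+\mu|\geq1+\mu>2.
\]
Thus $\mu$ is the only pole of the integrand in this half-plane, and the integrand is $\mathcal O(|w|^{-3})$ at infinity. We close the path to the right, that is, clockwise, and substitute $w=\mu e^{u/2}$ in the residue. Then \eqref{line} becomes
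\[
(-1)^nn!\Res_{w=\mu}\frac{2}{w\,g(w)^{n+1}}=(-1)^nn!\Res_{u=0}\frac{1}{(\lambda e^u-u-\lambda)^{n+1}},
\]
which is the right-hand side of \eqref{moments}.
\end{proof}

Now let $a>0$ and $\lambda\geq1$. Since $\phi'(x)=(x-1)/x$, the case $n=0$ of the lemma says that
\[
\frac1x=\phi'(x)\int_0^{+\infty}k(t)e^{-t\phi(x)}\,dt,\qquad x>1.
\]
We put $s=ax$ in the definition of $\Gamma(a,\lambda a)$, insert this expression for $1/x$, and interchange the integrations, the integrand being positive:
\begin{equation}\label{main}
\begin{split}
\frac{\Gamma(a,\lambda a)}{(\lambda a)^ae^{-\lambda a}}&=e^{a\phi(\lambda)}\int_\lambda^{+\infty}e^{-a\phi(x)}\frac{dx}{x}\\
&=e^{a\phi(\lambda)}\int_0^{+\infty}k(t)\int_\lambda^{+\infty}e^{-(a+t)\phi(x)}\phi'(x)\,dx\,dt
=\int_0^{+\infty}\frac{k(t)e^{-t\phi(\lambda)}}{a+t}\,dt.
\end{split}
\end{equation}
This is \eqref{stieltjes}.

\subsection{Case (i): $\lambda>1$}\label{case1}

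The equality of the two expressions in \eqref{bn} is \eqref{moments} multiplied by $(\lambda-1)^{2n+1}$. The first and last members of \eqref{main} are analytic for $|\arg a|<\pi$, so they agree in that sector. Substituting
\[
\frac{1}{a+t}=\sum_{n=0}^{N-1}\frac{(-1)^n}{a^{n+1}}t^n+\frac{(-1)^N}{a^{N+1}}\frac{t^N}{1+t/a}
\quad\text{and}\quad
\frac{(-1)^n}{a^{n+1}}=\frac{(-a)^n(\lambda-1)^{2n+1}}{(z-a)^{2n+1}}
\]
into the last member gives \eqref{exp1} with the remainder \eqref{rem1}. This proves Theorem \ref{thm1}. \qed

\subsection{Case (ii): $\lambda=1$}\label{case2}

Until the last paragraph we take $z>0$. Let $R_N(z)$ denote the right-hand side of \eqref{rem2}, and put
\[
G(z)=\frac{\Gamma(z,z)}{\sqrt{\pi/2}\,z^{z-\frac12}e^{-z}},\qquad p(s)=\Gamma^\ast(s)-1,\qquad q(s)=1-\frac{1}{\Gamma^\ast(s)}.
\]
The functions $p$ and $q$ are analytic for $|\arg s|<\pi$. In the half-plane $\Re s\geq0$, both are $\mathcal O(|s|^{-1})$ at infinity, by \eqref{classical}. At the origin $p(s)=\mathcal O(|s|^{-1/2})$ and $q(s)=\mathcal O(1)$, because $\Gamma^\ast(s)\sim(2\pi s)^{-1/2}$ there.

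We apply \eqref{main} with $\lambda=1$ and $a=z$. Using $\int_0^{+\infty}t^{-1/2}(z+t)^{-1}dt=\pi/\sqrt z$ and $z/(z+t)=1-t/(z+t)$, we find
\begin{equation}\label{G}
G(z)=\frac{\sqrt z}{\pi}\int_0^{+\infty}\frac{1-q(t)}{\sqrt t\,(z+t)}\,dt
=c_0+\frac{c_1}{\sqrt z}+\frac{1}{\pi\sqrt z}\int_0^{+\infty}\frac{q(t)\sqrt t}{z+t}\,dt,
\end{equation}
where $c_0=1$ and $c_1=-\pi^{-1}\int_0^{+\infty}t^{-1/2}q(t)\,dt$.

We claim that the last term of \eqref{G} is $R_2(z)$. By \eqref{rem2},
\[
R_2(z)=\frac{I_++I_-}{2\pi\sqrt z},\qquad\text{where}\quad I_\pm=\int_0^{+\infty}\frac{e^{-2\pi t}\,\Gamma^\ast(\pm it)}{\sqrt z+e^{\pm\frac{\pi i}{4}}\sqrt t}\,dt.
\]
Since $(it)^{it-\frac12}(-it)^{-it-\frac12}=e^{-\pi t}/t$, the reflection formula in \eqref{classical} reads $\Gamma^\ast(it)\Gamma^\ast(-it)=1/(1-e^{-2\pi t})$, or
\[
e^{-2\pi t}\,\Gamma^\ast(\pm it)=\Gamma^\ast(\pm it)-\frac{1}{\Gamma^\ast(\mp it)}=p(\pm it)+q(\mp it).
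\]
Setting $s=\pm it$ in the part containing $p$, and $s=\mp it$ in the part containing $q$, we obtain
\[
I_\pm=\mp i\int_0^{\pm i\infty}\frac{p(s)}{\sqrt z+\sqrt s}\,ds\pm i\int_0^{\mp i\infty}\frac{q(s)}{\sqrt z\pm i\sqrt s}\,ds.
\]
In $\Re s\geq0$ the denominators do not vanish, and the integrands are $\mathcal O(|s|^{-1/2})$ at the origin and $\mathcal O(|s|^{-3/2})$ at infinity. By Cauchy's theorem, each path may therefore be turned onto the positive real axis. The two integrals containing $p$ then cancel in the sum $I_++I_-$, leaving
\[
I_++I_-=\int_0^{+\infty}q(s)\left(\frac{i}{\sqrt z+i\sqrt s}-\frac{i}{\sqrt z-i\sqrt s}\right)ds=2\int_0^{+\infty}\frac{q(s)\sqrt s}{z+s}\,ds.
\]
This proves the claim.

For $n\geq2$, let $c_n$ be the right-hand side of \eqref{an2}. The identity $1/(1-x)=1+x/(1-x)$, with $x=e^{\mp3\pi i/4}(t/z)^{1/2}$, shows that $R_n(z)=c_nz^{-n/2}+R_{n+1}(z)$. Consequently
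\begin{equation}\label{GN}
G(z)=\sum_{n=0}^{N-1}\frac{c_n}{z^{\frac n2}}+R_N(z),\qquad N\geq2.
\end{equation}
As $\Re(1-x)\geq1$, we have $R_N(z)=\mathcal O(z^{-N/2})$. Thus $\sum c_nz^{-n/2}$ is the asymptotic expansion of $G(z)$ as $z\to+\infty$.

To identify $c_n$ with \eqref{an1}, we compute this expansion in the classical way. In the first line of \eqref{main} put $x=e^u$, and then $v=\sqrt{2(e^u-u-1)}=u+\mathcal O(u^2)$. This gives
\[
G(z)=\sqrt{\frac{2z}{\pi}}\int_0^{+\infty}e^{-zv^2/2}\,\frac{du}{dv}\,dv.
\]
The function $du/dv=v/(e^u-1)$ is bounded for $v>0$ and analytic at $v=0$. For such a function, Watson's lemma \cite[\S2.3(ii)]{NIST} states that termwise integration of its Maclaurin series yields the asymptotic expansion of the integral. The coefficient of $v^n$ in that series is
\[
\Res_{v=0}\frac{du/dv}{v^{n+1}}=\Res_{u=0}\frac{1}{v^{n+1}}=\frac{1}{n!}\left[\frac{d^n}{du^n}\left(\frac uv\right)^{n+1}\right]_{u=0},
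\]
and the corresponding Gaussian moment is
\[
\sqrt{\frac{2z}{\pi}}\int_0^{+\infty}e^{-zv^2/2}v^n\,dv=\frac{n!}{2^{\frac n2}\Gamma\left(\frac n2+1\right)}\frac{1}{z^{\frac n2}}.
\]
Their product is $a_nz^{-n/2}$, with $a_n$ as in \eqref{an1}. Asymptotic expansions are unique, so $c_n=a_n$ for all $n\geq0$. This proves \eqref{an2} and turns \eqref{GN} into \eqref{exp2} for $z>0$.

Finally, when $|\arg z|<\frac{3\pi}{2}$, neither of the numbers $e^{\mp3\pi i/4}z^{-1/2}$ is a positive real. The denominators in \eqref{rem2} are therefore bounded away from zero, uniformly in $t>0$ and locally uniformly in $z$. Hence $R_N(z)$ is analytic in this sector, and \eqref{exp2} holds throughout it by analytic continuation. This proves Theorem \ref{thm2}. \qed

\end{document}
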